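\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{sectsty}
\allsectionsfont{\bfseries\centering}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ee}{\mathbf e}

\begin{document}

\begin{center}
{\bf\Large Bifurcation and Stability in a Model of Nonlinear\\[0.4ex] Resonant Scattering at Arbitrary Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2ex}
\centerline{\parbox{0.9\textwidth}{
{\bf Abstract.}\
Shipman and Venakides analyzed the scattering of a harmonic wave by a Kerr oscillator attached to a Schr\"odinger line, for small coupling $\gamma$ and small nonlinearity $\mu$. We remove both restrictions. For every coupling, at most three frequencies separate intervals of single and triple response when $\mu>0$, and at most four when $\mu<0$; both bounds are attained. We then count the unstable modes of a harmonic solution exactly. Contrary to the earlier stability theorem, the model is never bistable: at most one harmonic solution is linearly stable, whatever the parameters. If the oscillator has frequency $E_0>0$ and $0<\mu\le C_s/|\gamma|$, then all harmonic solutions at all frequencies are unstable; the constant $C_s(E_0)$ is explicit and sharp. The instability comes from a bound state below the continuum, which the incident wave amplifies. We prove that linear stability and exponential instability both carry over to the nonlinear system, and that removing the bound state restores bistability.
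}}

\vspace{3ex}
\hrule

\section{Introduction of the model and the results}

An oscillator coupled to a continuum loses energy by radiation, as in the model of Lamb \cite{Lamb}, and produces sharp anomalies in the scattering of waves, as explained by Fano \cite{Fano}. If the oscillator has a Kerr nonlinearity, one incident wave can sustain three different harmonic responses. This was shown for a discrete chain in \cite{MMFK}, and it appears in recent work on dielectric resonators \cite{AGL}. One expects the largest and the smallest response to be stable. It is known, however, that a wave scattered by a nonlinear center can be modulationally unstable \cite{MA,MKEPIL}, so this expectation has to be tested in each model.

Shipman and Venakides \cite{SV} proposed a system in which such questions can be treated by explicit formulae:
\begin{equation}\label{system}
\begin{array}{ll}
 iu_t=-u_{xx},\quad x\ne0, & \text{(line)}\\[0.4ex]
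 i\dot y=\gamma z-\big(u_x(0^+,t)-u_x(0^-,t)\big),\quad y=u(0,t),\quad & \text{(point mass)}\\[0.4ex]
 i\dot z=E_0z+\gamma y+\lambda|z|^2z. & \text{(resonator)}
\end{array}
\end{equation}
A wave of amplitude $J>0$ and frequency $\omega>0$ arrives from the left, and $\mu=\lambda J^2$ measures the nonlinearity. For $E_0>0$, $\mu>0$ and small $\gamma$, their Theorem~3.1 states that there are at most three \emph{transition frequencies} between single and triple response. Three occur for $\mu$ between a cusp at $\mu\sim C\gamma^4$ and a tangency at $\mu\sim C\gamma^2$. Their stability theorem asserts that, for small $\gamma$ and $\mu$ and $\omega>E_0$, the lowest response is linearly stable, the middle one is unstable, and the highest one is stable at large frequencies. (We use the numbering of the arXiv version of \cite{SV}.)

The present work treats all real $E_0$, $\gamma\ne0$ and $\mu\ne0$. Theorem~\ref{thm:bif} shows that the bifurcation diagram of \cite{SV} holds for every coupling exactly when $E_0\ge0$. It also describes the other diagrams that occur for $\mu>0$ and gives the sharp number of transition frequencies for $\mu<0$.

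Theorem~\ref{thm:stab} gives a necessary and sufficient algebraic condition for linear stability. It confirms that the middle response is unstable, but it disproves the two assertions of stability in \cite{SV}. There are no parameters for which \eqref{system} has two linearly stable harmonic solutions. For $E_0>0$ and $\mu>0$, it has none at all unless
\begin{equation}\label{Cs}
 \boxed{\;|\gamma|\,\mu>C_s:=\frac{E_0^{9/4}(E_0+8)}{16\sqrt{E_0+4}}\;}
\end{equation}
and this constant is the best possible. The law $\mu\sim C_s/|\gamma|$ for the first appearance of a stable solution thus joins the two power laws of \cite{SV}. For $E_0=4$ and $\gamma=0.3$, the values in several figures of \cite{SV}, every harmonic solution is unstable for $0<\mu\le20$. At weak coupling the instability can be very slow. We compute its rate in section~\ref{sub:weak}, where we also locate the discrepancy with \cite{SV}.

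The mechanism is familiar from the theory of solitary waves: an eigenvalue of negative energy embedded in the continuous spectrum of a linearization generically becomes an unstable one \cite{Grillakis,CPV}. Here we follow it without any expansion, up to the amplitude at which it can disappear. Asymptotic stability for a Schr\"odinger field with a point nonlinearity was proved in \cite{BKKS} for solitary waves, which have finite mass and no incident field.

\section{Harmonic solutions and their response}\label{sec:harm}

Throughout, $g=\gamma^2$, $k=\sqrt\omega$, and
\begin{equation*}
 \rho=\omega+4,\qquad Q=(\omega-E_0)\rho-g,\qquad \sigma=\frac Q\rho,\qquad
 \Gamma=\frac{2g}{k\rho},\qquad S=\frac\sigma\Gamma=\frac{kQ}{2g}.
\end{equation*}
The quadratic $Q(\omega)$ has one root below $-4$ and one root $E_1>\max(E_0,-4)$.

A harmonic solution has the form
\[
 (u_h,y_h,z_h)=\big(Je^{ikx}+(B-J)e^{ik|x|},\,B,\,Z\big)\,e^{-i\omega t}.
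\]
Put $n=\lambda|Z|^2$. Substitution in \eqref{system} gives
\[
 B=\frac{\gamma Z+2ikJ}{\omega+2ik},\qquad (\sigma-n+i\Gamma)Z=\frac{2ik\gamma J}{\omega+2ik}.
\]
As in \cite{SV}, harmonic solutions therefore correspond bijectively to the real roots $n$ of
\begin{equation}\label{cubic}
 \boxed{\;n\big((n-\sigma)^2+\Gamma^2\big)=\frac{4g\mu}{\rho}.\;}
\end{equation}
These roots have the sign of $\mu$. When there are three, we call the solutions lowest, middle and highest in order of increasing $|n|$. A transition frequency is a value $\omega>0$ at which \eqref{cubic} has a multiple root.

The critical points of the left side of \eqref{cubic} are $n=P\sigma$ with $(1-P)(3P-1)S^2=1$. They are real when $S^2\ge3$, and then
\[
 P=P_\pm=\tfrac13\Big(2\pm\sqrt{1-3S^{-2}}\,\Big).
\]
Such a point is a root when $\mu$ has the sign of $\sigma$ and $|\mu|$ equals
\begin{equation}\label{fold}
 \frac{\rho|\sigma|^3}{2g}\,P^2(1-P)=\frac{2g|\sigma|}{\omega\rho}\,\frac{P^2}{3P-1}.
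\end{equation}
Denote this quantity by $\mu_\ell(\omega)$ for $P=P_+$ and by $\mu_u(\omega)$ for $P=P_-$. We have $\mu_\ell\le\mu_u$, with equality only at $S^2=3$. There are three solutions precisely when $S\operatorname{sgn}\mu>\sqrt3$ and $\mu_\ell<|\mu|<\mu_u$.

\section{Transition frequencies and their bifurcations}\label{sec:bif}

The bifurcations are governed by the functions
\begin{align*}
 U&=\rho(\omega^2-2E_0\omega-4E_0)-g(3\omega+4), & V&=\rho(4\omega+12-E_0)+2g,\\
 \Delta&=\rho\big(\omega^2+(12+5E_0)\omega+12E_0\big)+g(11\omega+12), & p&=1-\frac{2U}{(7\omega+12)Q}.
\end{align*}

\begin{theorem}\label{thm:bif}
Let $E_0\in\mathbb R$ and $\gamma\ne0$.

\smallskip\noindent{\bf 1.} On the half-line $\omega>\max(0,E_1)$, the equations
\begin{equation}\label{ct}
 \omega Q^2=12g^2\qquad\text{and}\qquad \omega^2UV=g^2(7\omega+12)^2
\end{equation}
have unique solutions $\omega_c$ and $\omega_t$, respectively. Put
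\[
 \mu_c=\frac{16g^2}{3\sqrt3\,k^3\rho^2}\bigg|_{\omega_c},\qquad
 \mu_t=\frac{2g\sigma}{\omega\rho}\,\frac{p^2}{3p-1}\bigg|_{\omega_t}.
\]
If $\mu$ lies strictly between $\mu_c$ and $\mu_t$, there are exactly three transition frequencies, and triple solutions occur on $(\omega_1,\omega_2)\cup(\omega_3,\infty)$. If $\mu_c\ne\mu_t$ and $\mu$ equals one of them, there are two. For every other $\mu>0$ there is one.

\smallskip\noindent{\bf 2.} The difference $\mu_t-\mu_c$ has the sign of $\Delta(\omega_c)$. If it is positive, $\omega_2$ merges with $\omega_1$ at $\mu_c$ and with $\omega_3$ at $\mu_t$, as $\mu$ decreases and increases respectively. If it is negative, the same mergers occur with the directions of $\mu$ reversed. It is positive for all $\gamma$ if and only if $E_0\ge0$.

\smallskip\noindent{\bf 3.} For $\mu<0$ there are at most four transition frequencies, and at most two if $E_0\le12$. For each $E_0>12$, four occur for suitable $\gamma$ and $\mu$.
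\end{theorem}

\subsection{The slopes of the two transition curves}

Put $W=k^3\rho^2$ and $x=n/\Gamma$, so that \eqref{cubic} reads $\mu=2g^2W^{-1}x((x-S)^2+1)$. At a critical point $x=PS$ we have $(x-S)^2+1=2x(S-x)$, and the dependence of $x$ on $\omega$ does not contribute to the derivative of the critical value. The logarithmic derivative of \eqref{fold} with respect to $\omega$ is therefore $S'/(PS)-W'/W$.

Now $W'/W=(7\omega+12)/(2\omega\rho)$, while $U=(3\omega+4)Q-\omega\rho Q'$, $V=3\rho Q'-2Q$ and $\Delta=\omega V-3U$. These identities give
\begin{equation}\label{p}
 \frac{S'W}{SW'}=p,\qquad 3p-1=\frac{2\omega V}{(7\omega+12)Q},\qquad 3p-2=\frac{\Delta}{(7\omega+12)Q}.
\end{equation}
Hence, wherever $S^2>3$,
\begin{equation}\label{slopes}
 \operatorname{sgn}\mu_\ell'=\operatorname{sgn}(p-P_+),\qquad
 \operatorname{sgn}\mu_u'=\operatorname{sgn}(p-P_-).
\end{equation}
The two curves can be treated together by means of the function
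\begin{equation}\label{Phi}
 \boxed{\;\Phi:=\frac{\omega^2UV}{g^2(7\omega+12)^2}=S^2(1-p)(3p-1)=1-3S^2(p-P_+)(p-P_-).\;}
\end{equation}

\subsection{Positive nonlinearity}

Let $\omega>\max(0,E_1)$. On this half-line $S$ increases strictly from $0$ to $\infty$. This determines $\omega_c$, and the curves $\mu_\ell,\mu_u$ are defined on $[\omega_c,\infty)$. Both start at $\mu_c$. By \eqref{fold}, $\mu_\ell\sim g/\omega$ and $\mu_u\sim\omega^4/(27g)$ as $\omega\to\infty$.

Since $\omega>E_0$, the factors $V$ and $\omega/(7\omega+12)$ are positive and increasing. Moreover
\[
 U=(3\omega+4)\left[\Big(2+\frac{\omega^2}{3\omega+4}\Big)\Big(\frac{\omega^2}{\omega+2}-2E_0\Big)-g\right],
\]
so that once $U$ is positive, it increases strictly to infinity. The same is then true of $\Phi$. By \eqref{Phi}, $\Phi(\omega_c)=1-(3p(\omega_c)-2)^2\le1$. Thus $\Phi=1$ at exactly one point $\omega_t\ge\omega_c$, with $\Phi<1$ to its left and $\Phi>1$ to its right.

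For $\omega>\omega_t$ we have $P_-<p<P_+$, so $\mu_\ell$ decreases to $0$ and $\mu_u$ increases to $\infty$. On $[\omega_c,\omega_t)$, the function $p$ avoids $[P_-,P_+]$ and so remains on one side of this interval. By \eqref{p} and \eqref{slopes} there are three cases.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & on $(\omega_c,\omega_t)$ & at $\omega_t$\\ \hline
 $\Delta(\omega_c)>0$ & both curves increase & $p=P_+$, \ $\mu_t=\max\mu_\ell>\mu_c$\\
 $\Delta(\omega_c)=0$ & (empty interval) & $p=2/3$, \ $\mu_t=\mu_c$\\
 $\Delta(\omega_c)<0$ & both curves decrease & $p=P_-$, \ $\mu_t=\min\mu_u<\mu_c$\\ \hline
\end{tabular}
\end{center}

All the monotonicity is strict, and intersecting the curves with a line $\mu=\text{const.}$ gives part~1 and the description in part~2. If $E_0\ge0$, then $\Delta>0$ for all $\omega>0$. If $E_0<0$ and $g\to0$, then $\omega_c\to0$ and $\Delta(\omega_c)\to48E_0<0$. This completes the proof of part~2.

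\subsection{Negative nonlinearity}

The curves are now defined on $I=\{\omega>0:S\le-\sqrt3\}\subset(0,E_1)$. If $E_1>0$, the function $-S$ is strictly log-concave on $(0,E_1)$ and vanishes at both ends. So $I$ is a compact interval, possibly a point or empty. Since $Q<0$ on $I$, the condition $\Phi>0$, that is $1/3<p<1$, is equivalent there to $U<0$ and $V<0$.

If $E_0\le12$, then $V>0$ and $p<1/3$. Both curves are strictly decreasing, and there are at most two transition frequencies.

Let $E_0>12$. The monic cubic $U$ satisfies $U(-4)=8g>0>U(0)$. It has three real roots, exactly one of them positive, so $-U$ is log-concave between $0$ and that root. The functions $-V$ and $\omega/(7\omega+12)$ are strictly concave. Therefore the subset of $I$ on which $\Phi>0$ is an interval, $\Phi$ is strictly log-concave on it, and $\Phi=1$ at most twice. By \eqref{slopes} and \eqref{Phi}, the two curves together have at most two critical points in the interior of $I$. They consist of at most four strictly monotone arcs, which proves the bound.

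To attain it, let $g\to0$ and put $L(\omega)=\rho(E_0-\omega)^3/27$. The endpoints of $I$ tend to $0$ and $E_0$. By \eqref{fold}, the common value of $g\mu_\ell$ and $g\mu_u$ tends to $2L(0)$ at the left endpoint and to $0$ at the right one, while $g\mu_u\to L$ pointwise on $(0,E_0)$. Since $L'(0)>0$, we can choose $0<\omega'<\omega''<E_0$ and $M$ with $L(\omega')<M<L(\omega'')<2L(0)$. For small $g$, the level $|\mu|=M/g$ meets $\mu_u$ three times and $\mu_\ell$ once in the interior of $I$. Theorem~\ref{thm:bif} is proved. \qed

\subsection{Power laws at weak and strong coupling}

Fix $E_0>0$. The first equation of \eqref{ct} gives $\omega_c\to E_0$ as $\gamma\to0$ and $\omega_c\sim|\gamma|$ as $|\gamma|\to\infty$. The second, with $V>2g$ and $\omega_t>E_0$, gives $U(\omega_t)=O(g)$ in both limits. Hence $\omega_t\to E_0+\sqrt{E_0(E_0+4)}$ in the first limit, $\omega_t\sim\sqrt3|\gamma|$ in the second, and $p(\omega_t)\to1$ in both. We obtain the following table, whose first row consists of the two laws of \cite{SV}.
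\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{|c|c|c|}\hline
 \gamma\to0 & \mu_c\sim\dfrac{16\,\gamma^4}{3\sqrt3\,E_0^{3/2}(E_0+4)^2}
 & \mu_t\sim\dfrac{\gamma^2}{2\big(E_0+2+\sqrt{E_0(E_0+4)}\big)}\\[1ex] \hline
 |\gamma|\to\infty & \mu_c\sim\dfrac{16}{3\sqrt3}\,|\gamma|^{1/2} & \mu_t\sim\dfrac{2}{3\sqrt3}\,|\gamma|\\[1ex] \hline
\end{array}
\]

\section{Stability and instability of harmonic solutions}\label{sec:stab}

Fix a harmonic solution and write
\[
 (u,y,z)=(u_h,y_h,z_h)+e^{-i\omega t}\Psi(t),\qquad \Psi=(v,\eta,\zeta)\in\mathcal H=L^2(\mathbb R)\oplus\mathbb C^2 .
\]
Put $E=E_0+2n$. For $\Im w\ge0$, $w\ne0$, with $\sqrt w$ in the closed first quadrant, define
\[
 G(w)=\frac1{w+2i\sqrt w},\qquad A(w)=w-E-gG(w).
\]
The determinant of the linearized system, which is that of \cite[\S4.3]{SV} and is derived again in section~\ref{sub:nonlin}, is
\begin{equation}\label{D}
 D(s)=F(s)-n^2,\qquad F=A_+A_-,\qquad A_+(s)=A(\omega+is),\quad A_-(s)=\overline{A(\omega+i\bar s)}.
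\end{equation}
Let $N$ be the number of zeros of $D$ with $\Re s>0$, counted with multiplicity. The solution is \emph{unstable} if $N\ge1$, and \emph{linearly stable} if $D$ has no zero with $\Re s\ge0$. Observe that
\[
 D(0)=(\sigma-2n)^2+\Gamma^2-n^2=(\sigma-n)(\sigma-3n)+\Gamma^2
\]
is the derivative of the left side of \eqref{cubic}. Finally, put $b=2\omega+4-E$ and
\begin{equation}\label{T}
\begin{gathered}
 R(m)=m^2+8\omega+16,\qquad T(m)=b(m+2\omega+4)-R(m)-g,\\
 \Xi(m)=\frac{2b^2m^2(\omega+m)+4g^2}{mR(m)}.
\end{gathered}
\end{equation}
When the concave quadratic $T$ has real roots, we call them $m_1\le m_2$. Their sum is $b$.

\begin{theorem}\label{thm:stab}
Let $E_0\in\mathbb R$, $\gamma\ne0$, $\mu\ne0$ and $\omega>0$.

\smallskip\noindent{\bf 1.} A harmonic solution is linearly stable if and only if $D(0)>0$, the roots of $T$ are real, and
\[
 0<m_1<\omega,\qquad \Xi(m_1)<n^2,\qquad\text{and either}\quad m_2\ge\omega\quad\text{or}\quad \Xi(m_2)>n^2 .
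\]

\noindent{\bf 2.} At most one harmonic solution is linearly stable. When there are three, the middle one is unstable, and $N=2$ for the lowest one if $\mu>0$ and for the highest one if $\mu<0$.

\smallskip\noindent{\bf 3.} If $E_0>0$ and $0<|\gamma|\mu\le C_s$, with $C_s$ as in \eqref{Cs}, then every harmonic solution is unstable. For each $E_0>0$, this fails with any larger constant.

\smallskip\noindent{\bf 4.} The following hold for the nonlinear system \eqref{system}.

{\bf a.} If the solution is linearly stable and $\|\Psi(0)\|$ is small enough, then
\[
 \sup_{t\ge0}\|\Psi(t)\|+\|\zeta\|_{L^2(0,\infty)}\le C\|\Psi(0)\|,
\]
and $\Psi(t)\to0$ weakly. In particular, $y-y_h\to0$ and $z-z_h\to0$.

{\bf b.} If it is unstable, let $a$ be the largest real part of a zero of $D$. There are $\theta>0$ and arbitrarily small initial data for which $|\zeta(t)|\ge\theta$ at a time $t=a^{-1}\log(1/\|\Psi(0)\|)+O(1)$.
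\end{theorem}

For an example of a stable solution, take $E_0=1$, $g=3$, $\omega=3$ and $\mu=155/96$. Then $n=5/2$ solves \eqref{cubic}, and $D(0)=23/4$, $m_1=1$, $m_2=3$, $\Xi(1)=4<n^2$.

\subsection{The determinant on the imaginary axis}

We have $\Im A(w)>0$ when $\Im w>0$ and when $w>0$. On the negative axis,
\[
 A(w)=w-E+\frac{g}{|w|+2\sqrt{|w|}}
\]
increases strictly from $-\infty$ to $+\infty$. It therefore has exactly one zero $w_b<0$, \emph{whatever the values of $E$ and $g>0$}. This zero is the bound state responsible for the instability.

The function $F$ is analytic in $\Re s>0$ and continues analytically across the imaginary axis, except at $\pm i\omega$. It tends to infinity at these two points, because $A(2\omega)\ne0$, and $F(s)\sim s^2$ as $s\to\infty$. In particular $N$ is finite.

Let $s=-i\Omega$ with $\Omega$ real, so that $F=A(\omega+\Omega)\overline{A(\omega-\Omega)}$. Replacing $\Omega$ by $-\Omega$ conjugates $F$. For $\Omega>\omega$ the second factor is real. With $\Omega_b=\omega-w_b$ we get
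\begin{equation}\label{outer}
 \Im F>0\ \text{ on }(\omega,\Omega_b),\qquad F=0\ \text{ at }\Omega_b,\qquad \Im F<0\ \text{ on }(\Omega_b,\infty).
\end{equation}

For $0\le\Omega<\omega$, put $k_\pm=\sqrt{\omega\pm\Omega}$ and $m=k_+k_-=\sqrt{\omega^2-\Omega^2}$. For $q>0$,
\[
 A(q^2)=\frac{\Sigma(q)+2ig}{q(q^2+4)},\qquad \Sigma(q):=q\big((q^2-E)(q^2+4)-g\big).
\]
Write $\Sigma_\pm=\Sigma(k_\pm)$. From $k_+^2+k_-^2=2\omega$ one finds $(k_+^2+4)(k_-^2+4)=R(m)=\rho^2-\Omega^2$ and
\begin{equation}\label{Sigma}
 \Sigma_+-\Sigma_-=(k_+-k_-)T(m),\qquad \frac{\Sigma_+}{k_+}-\frac{\Sigma_-}{k_-}=b\,(k_+^2-k_-^2).
\end{equation}
Since $F=(\Sigma_++2ig)(\Sigma_--2ig)/(mR)$, it follows that
\begin{equation}\label{ImF}
 \Im F=-\frac{2g(k_+-k_-)}{mR}\,T(m).
\end{equation}
At a root $m\in(0,\omega)$ of $T$, \eqref{Sigma} gives $\Sigma_+=\Sigma_-=-bm(k_++k_-)$, and so $F=\Xi(m)$. We shall also use the real part,
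\[
 \Re F=(E-\omega)^2-\Omega^2+2g-\frac{2gb\rho}{R}+\frac{g^2(m+4)}{mR}.
\]
Subtracting its value at $\Omega=0$ gives
\begin{equation}\label{ReF}
 \Re F=F(0)+\Omega^2Y(m),\qquad
 Y(m)=-1+\frac{g}{\rho R}\left[\frac g\omega\Big(1+\frac{4\rho}{m(\omega+m)}\Big)-2b\right].
\end{equation}

\subsection{The number of unstable modes}

\begin{prop}\label{prop:count}
Let $\nu>0$. The function $F-\nu$ has a zero on the imaginary axis if and only if $F(0)=\nu$ or $\Xi(m_j)=\nu$ for a root $m_j\in(0,\omega)$ of $T$. Otherwise, its number of zeros in $\Re s>0$ is
\begin{equation}\label{count}
 \boxed{\;N(\nu)=2+\epsilon_0\chi_0-2\chi_1+2\chi_2.\;}
\end{equation}
Here $\chi_0=1$ if $F(0)<\nu$; for $j=1,2$, $\chi_j=1$ if $m_j\in(0,\omega)$ and $\Xi(m_j)<\nu$; and the $\chi$'s are zero in all other cases. The number $\epsilon_0=\pm1$ is the sign of $T$ immediately to the left of $m=\omega$.
\end{prop}

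\begin{proof}
The first statement follows from \eqref{outer} and \eqref{ImF}. For the second, apply the argument principle to a large half-disk, indented at $\pm i\omega$. The axis is traversed in the direction of increasing $\Omega$. The winding number of $F$ about $\nu$ is the signed number of its crossings of the ray $(-\infty,\nu)$, a passage from $\Im F>0$ to $\Im F<0$ counting $+1$.

In $\Re s>0$ we have $\arg A_+\in(0,\pi)$ and $\arg A_-\in(-\pi,0)$, so $F$ is never negative. On the three circular arcs $|F|>\nu$, and therefore these arcs do not meet the ray. By \eqref{outer}, each of the points $\pm\Omega_b$ contributes $+1$. The remaining crossings are read from \eqref{ImF}, bearing in mind that $m$ decreases as $\Omega>0$ increases. The origin contributes $\epsilon_0\chi_0$. If $m_1<m_2$, each of the two points with $m=m_2$ contributes $\chi_2$, and each of the two with $m=m_1$ contributes $-\chi_1$. A double root gives no crossing, and then $\chi_1=\chi_2$.
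\end{proof}

If $D(0)<0$, then $D$ has a positive zero, since it is real on $(0,\infty)$ and tends to $+\infty$. If $D(0)>0$ and $D$ has no imaginary zero, then \eqref{count} with $\nu=n^2$ vanishes exactly when $\chi_1=1$ and $\chi_2=0$. This proves part~1 of Theorem~\ref{thm:stab}.

For borderline cases, let $N_0$ be the total multiplicity of the zeros of $D$ on the imaginary axis. Rouch\'e's theorem gives
\begin{equation}\label{border}
 N\ge N(\nu)-N_0\qquad\text{for $\nu$ slightly larger than $n^2$.}
\end{equation}

\subsection{Absence of bistability}

\begin{lemma}\label{lem:low}
If $D(0)>0$ and $2n-\sigma\le\Gamma/\sqrt3$, then $N=2$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:count}, it suffices to show that $\Xi(m)>F(0)$ at every root $m\in(0,\omega)$ of $T$. At such a root $b>0$ by \eqref{T}, and
\begin{equation}\label{groot}
 g=(b-4)(2\omega+4)+m(b-m).
\end{equation}
Inserting this in $\Sigma(k)$ gives
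\[
 X:=\frac{2n-\sigma}{\Gamma}=-\frac{\Sigma(k)}{2g}=\frac{k(\omega+m)(b+\omega-m)}{2g}>0,
\]
and so $3X^2\le1$ by hypothesis.

Suppose that $b<m$. Then \eqref{groot} yields $4<b<m<\omega$ and
\[
 g<(b-4)(2\omega+4)<2b\omega\le(\omega+m)(b+\omega-m).
\]
This gives $X>k/2>1$, a contradiction. Hence $b\ge m$.

Put $\tau=m/\omega$ and $X_m^2=2b^2m^2(\omega+m)/(4g^2)$. Since $b/(b+\omega-m)\ge\tau$,
\[
 \frac{X_m^2}{X^2}=\frac{2\tau^2}{1+\tau}\Big(\frac b{b+\omega-m}\Big)^2\ge\tau^4\ge4\tau-3 .
\]
Thus $1+X_m^2-\tau(1+X^2)\ge(1-\tau)(1-3X^2)\ge0$. As $R<\rho^2$, we conclude that
\[
 \Xi(m)=\frac{4g^2(1+X_m^2)}{mR}>\frac{4g^2(1+X^2)}{\omega\rho^2}=F(0).\qedhere
\]
\end{proof}

We now prove part~2. If there are exactly two solutions, one has $D(0)=0$ and is not linearly stable. If there are three, then $D(0)<0$ for the middle one, which is therefore unstable, and $D(0)>0$ for the other two.

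For $\mu<0$, the highest solution has $n<2\sigma/3<0$. So $2n-\sigma<0$, and Lemma~\ref{lem:low} applies. For $\mu>0$, the lowest has $0<n<2\sigma/3$, that is, $2n-\sigma<n/2$. If $2n-\sigma$ is positive, then $D(0)>0$ gives $(2n-\sigma)^2+\Gamma^2>n^2>4(2n-\sigma)^2$. Hence $2n-\sigma<\Gamma/\sqrt3$ in any case, and the lemma applies again. \qed

\subsection{The threshold for stable scattering}

\begin{lemma}\label{lem:mid}
Let $E_0\ge0$ and $\mu>0$. If $D(0)<0$, then $N=3$. If $D(0)=0$, then $N\ge1$.
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{detune}
 2(n-\sigma)=E_0+\frac{2g}\rho+4-b .
\end{equation}
The conditions $D(0)\le0$ and $n>0$ force $n<\sigma$, so $b-4>2g/\rho$. Then $T(b)=T(0)=(b-4)(2\omega+4)-g>0$, whence $m_1<0$ and $m_2>b>4$.

If $m_2\le\omega$, then $\omega>4$ and $g<(b-4)\rho/2<b\omega$. Also $4\rho<m_2(\omega+m_2)$. The bracket in \eqref{ReF} is therefore negative at $m_2$, and $Y(m_2)<0$. In particular $\Xi(m_2)<F(0)$ if $m_2<\omega$.

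For every $\nu>F(0)$, formula \eqref{count} now gives $N(\nu)=2+1$ if $m_2\ge\omega$ and $N(\nu)=2-1+2$ if $m_2<\omega$. This settles the case $D(0)<0$. If $D(0)=0$, the origin is the only imaginary zero. It is simple if $T(\omega)\ne0$, by \eqref{ImF}. If $T(\omega)=0$, then $m_2=\omega$, and it is double by \eqref{ReF}. So $N\ge1$ by \eqref{border}.
\end{proof}

\noindent{\bfseries\slshape The lower bound in part 3.}
Suppose that $E_0>0$, $\mu>0$ and $N=0$. We must show that $|\gamma|\mu>C_s$.

By Lemma~\ref{lem:mid}, $D(0)>0$. We claim that $m_1\in(0,\omega)$ and $\Xi(m_1)\le n^2$. If not, then $N(\nu)=2+2\chi_2$ for $\nu$ slightly larger than $n^2$. Imaginary zeros of $D$ can then come only from a simple root $m_2$. They are simple by \eqref{ImF}, and their presence makes $\chi_2=1$. So \eqref{border} would give $N\ge2$.

Write $m=m_1$, so that $b\ge2m$ and $T(0)<0$. We have
\begin{equation}\label{Rb}
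 R/b\le(2\omega+4)\sqrt{1+m/\omega}.
\end{equation}
Indeed, if $m\le2$, use $R/b<2\omega+4+m$, which follows from $T(m)=0$, and square both sides. If $m\ge2$, then $R/b\le m/2+2\omega+4\le(2\omega+4)(1+m/(4\omega))$, and $1+\tau/4\le\sqrt{1+\tau}$ on $[0,1]$. The inequality of arithmetic and geometric means and \eqref{Rb} yield
\[
 \rho^2n^2\ge\rho^2\,\Xi(m)\ge\frac{4g\rho^2b\sqrt{2(\omega+m)}}{R}\ge g\,h(2\omega),
 \qquad h(x):=\frac{\sqrt x\,(x+8)^2}{x+4}.
\]

Put $d=\max(4-b,0)$. Since $T(0)<0$, we have $b-4<g/(2\omega+4)<2g/\rho$, and \eqref{detune} gives $2(n-\sigma)>E_0+d$. By \eqref{cubic},
\begin{equation}\label{lower}
 |\gamma|\mu>\tfrac1{16}(E_0+d)^2\sqrt{h(2\omega)},\qquad\text{whereas}\qquad C_s=\tfrac1{16}E_0^2\sqrt{h(E_0)}.
\end{equation}
The function $h$ is increasing, so we are done if $2\omega\ge E_0$.

Otherwise, let $\tau=E_0/(2\omega)>1$. From $T(m)=0$,
\[
 E_0-2\omega<4-b<\frac{m(4-m)}{m+2\omega+4}<\omega .
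\]
So $\tau<3/2$ and $1+d/E_0>2-1/\tau\ge\sqrt\tau$. Since $x^{-3/2}h(x)$ decreases, $h(2\omega)\ge\tau^{-3/2}h(E_0)$. Now \eqref{lower} gives $|\gamma|\mu>\tau^{1/4}C_s>C_s$.

\medskip\noindent{\bfseries\slshape Sharpness.}
Fix $\vartheta>1$, let $g\to0$, and choose $n>0$ and $m$ by
\[
 n^2=\vartheta^2\,\frac{4g\sqrt{E_0}}{E_0+4},\qquad m=\frac{g}{2\sqrt{E_0}}.
\]
At $g=n=m=0$ we have $T=(2\omega-E_0)(2\omega+4)$. The implicit function theorem provides $\omega\to E_0/2$ with $T(m)=0$. Define $\mu$ by \eqref{cubic}; then $|\gamma|\mu\to\vartheta C_s$. Since $b\to4$, we have $m=m_1$ and $m_2\to4$. Finally, $\Xi(m_1)/n^2\to\vartheta^{-2}$, $\Xi(m_2)/n^2\to\infty$ and $D(0)\to E_0^2/4$. By part~1, the solution is linearly stable for all small $g$. \qed

\subsection{Growth rates at weak coupling}\label{sub:weak}

\begin{prop}\label{prop:weak}
Fix $\omega>E_0>0$, and let $\gamma\to0$ with $\mu>0$ and $\gamma^2\mu\to0$. The lowest (or only) solution has $N=2$. Its two zeros tend to $\pm i\omega$, and
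\[
 \Re s\sim\frac{8\,\gamma^{10}\mu^2}{\sqrt{2\omega}\,(\omega+2)(\omega+4)^2E_0^3(2\omega-E_0)^2(\omega-E_0)^4}.
\]
When there are three solutions, the highest has two zeros tending to $\pm i\omega$ with
\[
 \Re s\sim\frac{E_0(\omega-E_0)^2\,\gamma^6}{2\sqrt{2\omega}\,(\omega+2)\,\omega^6}.
\]
It has $N=2$ if $\omega^2<(3E_0+4)\omega+4E_0$, and $N=4$ if the opposite strict inequality holds.
\end{prop}

\begin{proof}
By \eqref{cubic}, the lowest root satisfies $n\sim4g\mu/(\rho(\omega-E_0)^2)$, and the others tend to $\omega-E_0$. Let $n_0$ be the limit of $n$, and put $\delta=2\omega-E_0-2n_0$ and $E_*=E_0+2n_0+n_0^2/\delta$. Thus $(\delta,E_*)=(2\omega-E_0,E_0)$ for the lowest solution and $(E_0,\omega^2/E_0)$ for the highest.

Substitute $\sqrt{\omega+is}=ig\xi$. Then
\[
 A_+=\frac1{2\xi+g\xi^2}-E-g^2\xi^2,\qquad A_-=\overline{A(2\omega)}+O(g^2).
\]
The equation $A_+=n^2/A_-$ is analytic in $(\xi,g,n)$ near $(1/(2E_*),0,n_0)$, where it has a simple root in $\xi$. So it has a solution $\xi\to1/(2E_*)$. Since $A_+$ is real for real $\xi$, taking imaginary parts gives
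\[
 -2E_*^2\,\Im\xi\sim\frac{n^2}{\delta^2}\,\Im A(2\omega)=\frac{n^2g}{\delta^2\sqrt{2\omega}\,(\omega+2)}.
\]
Thus $ig\xi$ lies in the open first quadrant, which is the branch of the square root in \eqref{D}. We have found a zero of $D$, and
\[
 \Re s=-2g^2\,\Re\xi\,\Im\xi\sim\frac{g^3n^2}{2\sqrt{2\omega}\,(\omega+2)\,\delta^2E_*^3}.
\]
Its conjugate is also a zero. This gives both rates.

Lemma~\ref{lem:low} applies to the lowest solution. For the highest, $D(0)>0$, $T(0)\to E_0(2\omega+4)>0$ and $T(\omega)\to(3E_0+4)\omega+4E_0-\omega^2$. If the last limit is positive, $T$ has no root in $(0,\omega)$ and $N=2$. If it is negative, $m_2$ tends to a point of $(0,\omega)$. Since $D(0)\to0$ and $Y(m_2)\to-1$, \eqref{ReF} gives $\Xi(m_2)<n^2$, and $N=4$.
\end{proof}

The zeros near $\pm i\omega$ are examined in \cite[\S4.4]{SV}, where $G(\omega+is)$ is called $\hat p$. For the lowest solution, the factor $\omega-E_0+is-\gamma^2\hat p$ is there replaced by $E_0-\gamma^2\hat p$ as $s\to i\omega$, whereas it is asymptotic to $-E_0-\gamma^2\hat p$. This sign places the zero on the wrong sheet. For the highest solution, the term $is\gamma^2(\hat p-\hat{\bar p})$ in the expansion of $D$ is divided by $\sigma$ instead of $\sigma^2$, which affects the formulae that follow.

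\subsection{From the determinant to the nonlinear system}\label{sub:nonlin}

Let $H$ be the self-adjoint operator in $\mathcal H$ associated with the closed, semibounded form $\|v'\|^2+2\gamma\Re(\eta\bar\zeta)+E|\zeta|^2$, defined for $v\in H^1(\mathbb R)$ with $v(0)=\eta$. It acts by
\[
 H(v,\eta,\zeta)=\big(-v'',\ \gamma\zeta-v'(0^+)+v'(0^-),\ E\zeta+\gamma\eta\big).
\]
With $\ee=(0,0,1)$, which belongs to the domain of $H$, system \eqref{system} becomes
\begin{equation}\label{pert}
 i\dot\Psi=(H-\omega)\Psi+(\lambda Z^2\bar\zeta+r)\,\ee,
\end{equation}
where $r=\lambda(2Z|\zeta|^2+\bar Z\zeta^2+|\zeta|^2\zeta)$. Thus $|r|\le K|\zeta|^2$ for $|\zeta|\le1$. The nonlinearity is Lipschitz on bounded sets, so mild solutions exist and are unique as long as they remain bounded. For $\Im w>0$,
\begin{equation}\label{phi}
 (w-H)\phi(w)=A(w)\,\ee,\qquad \phi(w):=\big(\gamma G(w)e^{i\sqrt w|x|},\ \gamma G(w),\ 1\big).
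\end{equation}

\begin{lemma}\label{lem:lin}
Let $c\ge0$, and suppose that $D$ has no zero with $\Re s\ge c$. Regard $r$ in \eqref{pert} as a given locally square-integrable function. Then, with $C$ independent of $t$, $r$ and $\Psi(0)$,
\[
 e^{-ct}\|\Psi(t)\|+\|e^{-c\,\cdot}\zeta\|_{L^2(0,t)}\le C\big(\|\Psi(0)\|+\|e^{-c\,\cdot}r\|_{L^2(0,t)}\big).
\]
\end{lemma}

\begin{proof}
We may set $r=0$ after time $t$. Let $\Pi$ be the orthogonal projection onto $\ee$, and let $\Psi^0$ solve the damped equation $i\dot\Psi^0=(H-\omega-i\Pi)\Psi^0$ with $\Psi^0(0)=\Psi(0)$. Since $\frac{d}{dt}\|\Psi^0\|^2=-2|\zeta^0|^2$, we have $\|\zeta^0\|_{L^2(0,\infty)}\le\|\Psi(0)\|$.

The difference $\Psi-\Psi^0$ solves the damped equation with zero data and forcing $(i\zeta+\lambda Z^2\bar\zeta+r)\ee$. Take Laplace transforms for large $\Re s$, and use $(w-H+i\Pi)\phi=(A+i)\ee$. This gives
\begin{align*}
 A_+\hat\zeta-\lambda Z^2\hat{\bar\zeta}&=(A_++i)\,\widehat{\zeta^0}+\hat r,\\
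 A_-\hat{\bar\zeta}-\lambda\bar Z^2\hat\zeta&=(A_--i)\,\widehat{\overline{\zeta^0}}+\hat{\bar r},
\end{align*}
the second equation being the conjugate of the first. The determinant is \eqref{D}, and
\begin{equation}\label{solve}
 D\hat\zeta=A_-\Big((A_++i)\widehat{\zeta^0}+\hat r\Big)+\lambda Z^2\Big((A_--i)\widehat{\overline{\zeta^0}}+\hat{\bar r}\Big).
\end{equation}

We have $|A_\pm\pm i|\ge1$. The quotient $D/((A_++i)(A_--i))$ extends continuously to $\Re s\ge0$ and tends to $1$ at infinity. It is nonzero at $\pm i\omega$ because $A(2\omega)\ne0$. Its modulus is therefore bounded below on $\Re s\ge c$. After division by $D$, all four coefficients in \eqref{solve} are bounded and analytic in $\Re s>c$. The Paley--Wiener theorem gives the estimate for $\zeta$. The estimate for $\Psi$ then follows from $\frac d{dt}\|\Psi\|^2\le2|n||\zeta|^2+2|r||\zeta|$.
\end{proof}

\noindent{\bfseries\slshape Proof of part 4a.}
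Apply Lemma~\ref{lem:lin} with $c=0$. As long as $|\zeta|\le\min(1,1/(2CK))$, the term containing $r$ is absorbed on the left, and
\[
 \|\Psi(t)\|+\tfrac12\|\zeta\|_{L^2(0,t)}\le C\|\Psi(0)\|.
\]
For small data this holds for all $t$ by continuity. The last component of \eqref{pert} shows that $\dot\zeta$ is bounded, so $\zeta(t)\to0$.

Let $\Psi_\infty$ be a weak limit of $\Psi(t_j)$ with $t_j\to\infty$. By Duhamel's formula, $\Psi(t_j+t)$ converges weakly to $e^{-i(H-\omega)t}\Psi_\infty$ for each $t\ge0$. The last component of this limit vanishes identically. The resonator equation then gives $\zeta_\infty=\eta_\infty=0$. Taking the Laplace transform and using \eqref{phi}, we get $\int v_\infty e^{i\sqrt w|x|}dx=0$ for $\Im w>0$, so $v_\infty$ is odd. The odd part of $v(t)$ solves the free Schr\"odinger equation and tends weakly to zero. Hence $\Psi_\infty=0$.

\medskip\noindent{\bfseries\slshape Proof of part 4b.}
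We use the standard comparison with a fastest growing mode, as in \cite{GS}. Let $D(s)=0$ with $\Re s=a$, and choose $(\alpha,\beta)\ne0$ with $A_+\alpha=\lambda Z^2\beta$ and $A_-\beta=\lambda\bar Z^2\alpha$. By \eqref{phi},
\[
 \Psi_1(t)=\alpha e^{st}\phi(\omega+is)+\bar\beta e^{\bar st}\phi(\omega+i\bar s)
\]
solves \eqref{pert} with $r=0$. If $s$ is real, we multiply $(\alpha,\beta)$ by $i$ if necessary to ensure that $\alpha+\bar\beta\ne0$. Then $e^{-at}|\zeta_1(t)|$ is periodic or constant and not identically zero. We normalize its maximum to be $1$.

Let $\Psi(0)=\varepsilon\Psi_1(0)$, and apply Lemma~\ref{lem:lin} with $c=3a/2$ to $\Psi-\varepsilon\Psi_1$. As long as $|\zeta(t')|\le2\varepsilon e^{at'}\le1$ on $[0,t]$,
\[
 \|\Psi(t)-\varepsilon\Psi_1(t)\|\le4CK\varepsilon^2e^{3at/2}\Big(\int_0^te^{at'}dt'\Big)^{1/2}\le C'\varepsilon^2e^{2at}.
\]
By continuity, this remains valid until $\varepsilon e^{at}$ reaches $\min(1/2,1/(2C'))$. Within a bounded time before that moment there is a $t$ with $|\zeta_1(t)|=e^{at}$. There $|\zeta(t)|\ge\frac12\varepsilon e^{at}\ge\theta$, with $\theta>0$ independent of $\varepsilon$. This completes the proof of Theorem~\ref{thm:stab}. \qed

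\section{Discussion of the bound state and bistability}\label{sec:disc}

The leading term $2$ in \eqref{count} has a simple interpretation. The Kerr term converts two quanta of frequency $\omega$ into one of frequency $w_b<0$ and one of frequency $2\omega-w_b$. The second radiates away, while the first is trapped and stimulates further conversion. The bound state exists at every coupling because $G$ is unbounded at the edge of the continuum. A model with instantaneous damping does not contain it.

This suggests how to obtain the bistability envisaged in \cite{SV}. Add a term $\kappa y$, with $\kappa>0$, to the right side of the second equation of \eqref{system}.

\begin{prop}
Given $\kappa>0$ and $E_0>0$, there is $\varepsilon>0$ with the following property. If $0<|\gamma|<\varepsilon$, $|\omega-E_0|<\varepsilon$, and the modified system has three harmonic solutions, then the lowest and the highest are asymptotically stable in the sense of Theorem~\ref{thm:stab}(4a), and the middle one is unstable in the sense of Theorem~\ref{thm:stab}(4b).
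\end{prop}

\begin{proof}
Now $G(w)=1/(w-\kappa+2i\sqrt w)$ is bounded, and section~\ref{sub:nonlin} applies with this $G$. Put $\sigma+i\Gamma=\omega-E_0-gG(\omega)$. Equation \eqref{cubic} holds with right side $4g\mu\omega|G(\omega)|^2$, and $D(0)$ is still the derivative of its left side. So the middle solution has a positive zero. Three real roots have one sign and sum $2\sigma$. Hence $n$ and $\omega-E$ are $O(\varepsilon)$.

For $w\le0$ we have $A(w)\le-E+g/\kappa<0$, so $\Im F<0$ for $\Omega\ge\omega$. For $0<\Omega<\omega$, write $G(\omega\pm\Omega)=G_1^\pm-iG_2^\pm$ with $G_1^\pm$ real and $G_2^\pm>0$. Then
\[
 \frac{\Im F}{g\Omega}=-(G_2^++G_2^-)+(\omega-E)\frac{G_2^+-G_2^-}{\Omega}-g\,\frac{G_2^+G_1^--G_2^-G_1^+}{\Omega}.
\]
The two quotients on the right are uniformly bounded, because $G$ is bounded and is smooth near $E_0$. Also $G_2^+$ is bounded below. So $\Im F<0$ for all $\Omega>0$ when $\varepsilon$ is small. In the proof of Proposition~\ref{prop:count}, the only possible crossing is now at the origin. If $D(0)>0$, there is consequently no zero with $\Re s\ge0$.
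\end{proof}

Triple solutions do occur in this regime, for an interval of values of $\mu$, whenever $|\sigma|>\sqrt3\,\Gamma$.

Two questions about \eqref{system} are not settled here. One is the nonlinear stability of borderline solutions, for which $N=0$ but $D$ has an imaginary zero. The other is the long-time behavior of a solution after it has left an unstable harmonic state.

\end{document}
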